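\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cHom}{{\mathcal H}om}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{{\large A short proof of Langer's restriction theorem
for semistable sheaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This note gives a new proof of the following theorem of A.~Langer
\cite[Theorem 2.1]{La2}. The constant $L_X$ is recalled in
Subsection~\ref{notation}.

\begin{Theorem}\label{main}
Let $H$ be a very ample divisor on a smooth projective variety $X$ of
dimension $n\ge 2$ over an algebraically closed field $k$ of
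characteristic $p>0$. Suppose that $E$ is a semistable torsion free
sheaf of rank $r\ge 2$ on $X$ and that the positive integer $a$
satisfies
$$\binom{a+n}{n}>\frac12\left(\max\Big\{\frac{r^2-1}{4},1\Big\}H^n+1\right)
\left(\Delta(E)H^{n-2}+\frac{r^2(r-1)^2L_X^2}{4H^n}\right)+1 .$$
Then $E$ remains semistable on a general member of $|aH|$.
\end{Theorem}

Langer also assumes that $p\ge r-1$, which we do not need. With
$L_X=0$ our proof works in characteristic zero as well. The theorem
will follow from an inequality that bounds, for every $a$, the
instability of $E$ on a general member of $|aH|$ (see
Theorem~\ref{estimate}).

The proof in \cite{La2} descends the relative Harder--Narasimhan
filtration along relative Frobenius morphisms, and bounds the number of
descents from both sides. The lower bound is a Grauert--M\"ulich
argument. It needs the tensor product theorem of Ilangovan, Mehta and
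Parameswaran, and a Koszul estimate for Frobenius pull-backs of a
syzygy bundle restricted to a hypersurface. The upper bound needs
elementary transformations along non-reduced divisors. Mehta (in the
appendix to \cite{La2}) and Coand\u a \cite{Co} gave other proofs of
one ingredient, the semistability of the syzygy bundle on $\PP^n$. We
know of no other proof of the theorem itself.

We use neither this descent nor either of the two bounds. Instead we
show that the pull-back of $E$ to the universal hypersurface is
semistable for a suitable degree function (Lemma~\ref{key}). This
controls the first Chern classes of the relative Harder--Narasimhan
filtration, and the Hodge index theorem on a pencil does the rest.

The computation on a pencil is modelled on \cite[Theorem 3.1]{La1};
see \cite{He} for an earlier version in rank $2$ and \cite{La3} for a
related later argument. The divisibility of degrees by $a$ is Flenner's
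observation \cite{Fl}. Descending a maximal destabilizing subsheaf by
its uniqueness is classical. What appears to be new is
Lemma~\ref{key}, its proof by maximizing over all fibre powers of the
universal hypersurface, and its use on the pencil.

Section 1 states the three general facts on strong semistability that
we quote, all of which also underlie \cite{La2}, and proves two
essentially known lemmas. Section 2 contains the new argument.
Section 3 deduces Theorem~\ref{main}.

\subsection{Notation and conventions}\label{notation}

We fix $X$ and $H$ as in Theorem~\ref{main} and an arbitrary integer
$a\ge1$, and we put
$$d=H^n,\qquad M=\binom{a+n}{n}-1 .$$
A divisor class and its pull-backs are denoted by the same letter. For
a torsion free sheaf $G$ of rank $\rho$ we write
$\mu(G)=c_1(G)H^{n-1}/\rho$ and
$\Delta(G)=2\rho c_2(G)-(\rho-1)c_1(G)^2$. Semistability refers to
$\mu$ unless another slope is named. We write $F$ for the absolute
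Frobenius morphism, and call $G$ \emph{strongly semistable} if all
$F^{s*}G$, $s\ge 0$, are semistable.

If $\mu_{\max}(\Omega_X)\le0$ then $L_X=0$, and otherwise
$L_X=\frac1p\lim_s p^{-s}\mu_{\max}(F^{s*}\Omega_X)$. The sequence
under the limit is non-decreasing, so
$$\varepsilon:=\frac{\max\{\mu_{\max}(\Omega_X),0\}}{p}\le L_X .$$

\section{Preliminaries}

Besides Cartier's theorem and standard material from \cite{HL}, we rely
on the following results. An exposition of the last two, covering nef
polarizations, can be found in \cite{GSSW}.

\begin{Theorem}\label{known}
Consider torsion free sheaves on a smooth projective variety of
dimension $n\ge2$, with slopes defined by a nef divisor $H$ such that
$H^n>0$.
\begin{enumerate}
\item[(a)] {\rm (\cite[Theorem 3.23]{RR})} If $H$ is ample, a tensor
product of strongly semistable sheaves is strongly semistable modulo
torsion.
\item[(b)] {\rm (\cite[Theorem 2.7]{La1})} For every $G$ there is
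$s\ge0$ such that the Harder--Narasimhan quotients of $F^{s*}G$ are
strongly semistable.
\item[(c)] {\rm (\cite[Theorem 3.2]{La1})} If $G$ is strongly
semistable then $\Delta(G)H^{n-2}\ge0$.
\end{enumerate}
\end{Theorem}

The first lemma is a variant of \cite[Theorem 2.1]{MR} and
\cite[Corollary 6.2]{La1}.

\begin{Lemma}\label{gap}
Let $G$ be semistable on $X$, and take $s$ as in
Theorem~\ref{known}(b). Then the Harder--Narasimhan slopes
$\lambda_1>\dots>\lambda_l$ of $F^{s*}G$ satisfy
$\lambda_i-\lambda_{i+1}\le p^s\varepsilon$. In particular, on $\PP^n$
semistability implies strong semistability.
\end{Lemma}

\begin{proof}
For $0<i<l$ write the $i$-th term of the filtration as $F^{(s-t)*}B$
with $B\subset F^{t*}G$ and $t$ minimal, and put $Q=F^{t*}G/B$. Since
$G$ is semistable, $t\ge1$. By Cartier's theorem
\cite[Theorem 5.1]{Ka} the canonical connection on $F^{t*}G$ does not
preserve $B$, so it induces a non-zero $\cO_X$-linear map
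$T_X\to\cHom(B,Q)$. By Theorem~\ref{known}(a), outside codimension $2$
the sheaf $F^{(s-t)*}\cHom(B,Q)$ has a filtration with semistable
quotients of slopes at most $\lambda_{i+1}-\lambda_i$. Thus
$$-\mu_{\max}(\Omega_X)=\mu_{\min}(T_X)\le\mu_{\max}(\cHom(B,Q))
\le p^{t-s}(\lambda_{i+1}-\lambda_i),$$
which gives the inequality. On $\PP^n$ we have $\varepsilon=0$, and
so $l=1$.
\end{proof}

Let $K$ be the kernel of $H^0(X,\cO_X(aH))\otimes\cO_X\to\cO_X(aH)$.

\begin{Lemma}\label{syz}
For all integers $b_1,\dots,b_m\ge0$ we have
$$\mu_{\max}(\Sym^{b_1}K^*\otimes\dots\otimes\Sym^{b_m}K^*)
\le\frac{ad}{M}\sum b_i .$$
\end{Lemma}

\begin{proof}
Put $V=H^0(\cO_{\PP^n}(a))$. The kernel $K_0$ of
$V\otimes\cO_{\PP^n}\to\cO_{\PP^n}(a)$ has rank $M$ and slope $-a/M$.
We first show that it is semistable, using Green's argument
\cite[3.a.1]{Gr} as Coand\u a does in \cite{Co}.

Let $U\subset K_0$ have rank $u>0$ and degree $-j$. Evaluating elements
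of $V$ at general points $x_1,\dots,x_u$ defines a map
$U\to\cO_{\PP^n}^{\oplus u}$. Its determinant is a form of degree $j$,
and it is non-zero because point evaluations span $V^*$. It vanishes at
each $x_i$, since the fibre of $K_0$ at $x_i$ consists of forms
vanishing at $x_i$. So $u$ general points lie on a hypersurface of
degree $j$, that is, $u\le\binom{j+n}{n}-1$. If $j\le a$, convexity of
the right hand side in $j$ gives $u\le jM/a$. If $j>a$, the same
follows from $u\le M$. Hence $\mu(U)\le-a/M$. By Lemma~\ref{gap}, $K_0$
is even strongly semistable.

Let $\pi:X\to\PP^n$ be a general linear projection. It is finite and
separable, so $W=\pi^*K_0^*$ is strongly semistable of slope $ad/M$.
Each $\Sym^{c_1}W\otimes\dots\otimes\Sym^{c_m}W$ is a quotient of
$W^{\otimes\sum c_i}$ of the same slope, so it is semistable by
Theorem~\ref{known}(a). Finally, $K^*$ surjects onto $W$ with kernel a
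trivial bundle. Hence the bundle in the statement has a filtration
whose quotients are direct sums of such products with $c_i\le b_i$.
\end{proof}

\section{Instability on a general hypersurface}

\begin{Theorem}\label{estimate}
Let $E$ be a semistable torsion free sheaf of rank $r$ on $X$. For a
general $D\in|aH|$, let $r_1,\dots,r_l$ and $\mu_1>\dots>\mu_l$ be the
ranks and the $H_D$-slopes of the Harder--Narasimhan quotients of
$E_D$. Then $r_i\mu_i\in a\ZZ$ and
$$(2M-1)\sum_{i<j}r_ir_j\Big(\frac{\mu_i-\mu_j}{a}\Big)^2
\le d\,\Delta(E)H^{n-2}+\frac{r\varepsilon^2}{12}\sum_i(r_i^3-r_i).$$
\end{Theorem}

\begin{proof}
Let $Z\subset X\times|aH|$ be the universal hypersurface, with
projections $q:Z\to X$ and $f:Z\to|aH|$, and let $h$ be the pull-back
of the hyperplane class by $f$. Then $Z$ is the bundle of lines in $K$,
and $q_*\cO_Z(bh)=\Sym^bK^*$ for $b\ge0$. The proof has four steps.

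\medskip
\emph{Step 1.} We begin by bounding the first Chern classes of
subsheaves of $q^*E$.

For $m\ge1$ let $q_m:Z_m\to X$ be the $m$-fold fibre product of $Z$
over $X$. Zariski locally on $X$ it is a product with $m$ projective
spaces of positive dimension, so $q_m^*$ preserves torsion freeness.
Every divisor class on $Z_m$ is uniquely of the form $L+\sum b_ih_i$,
where $L$ comes from $X$ and $h_i$ is the class $h$ on the $i$-th
factor. Define
$$\deg\Big(L+\sum b_ih_i\Big)=LH^{n-1}+\frac{ad}{M}\sum b_i ,$$
and for a sheaf $A$ put $\deg A=\deg c_1(A)$. Pull-back by either
projection $Z_{2m}=Z_m\times_XZ_m\to Z_m$ preserves this degree.

If $L+\sum b_ih_i$ is effective, then all $b_i\ge0$ and there is a
non-zero map $\cO_X(-L)\to\bigotimes_i\Sym^{b_i}K^*$. So by
Lemma~\ref{syz} effective divisors have non-negative degree.
Consequently $\deg A\le\deg B$ whenever $A\subset B$ are torsion free
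of equal rank.

\begin{Lemma}\label{key}
For every $m$ and every subsheaf $A\subset q_m^*E$ we have
$\deg A\le\mu(E)\rk A$.
\end{Lemma}

\begin{proof}
Embed $E$ into $\cO_X(cH)^{\oplus r}$ for some $c$. A rank $\rho$
subsheaf of $q_m^*E$ projects injectively to the sum of some $\rho$ of
the summands, so its degree is at most $\rho cd$. Thus, as both $m$ and
$A\ne0$ vary, the slopes $\deg A/\rk A$ form a subset of
$\frac1{r!M}\ZZ$ that is bounded above. Let $\sigma$ be its maximum.
Among all pairs $(m,A)$ attaining it, choose one with $\rk A$ largest.

Let $A',A''\subset q_{2m}^*E$ be the two pull-backs of $A$ to $Z_{2m}$.
Both have slope $\sigma$, and
$\deg(A'\cap A'')\le\sigma\rk(A'\cap A'')$. Therefore
$$\deg(A'+A'')=\deg A'+\deg A''-\deg(A'\cap A'')\ge\sigma\rk(A'+A'').$$
By our choice $\rk(A'+A'')=\rk A$, so $A'$ and $A''$ agree at the
generic point.

Write $k(Z_m)=k(X)(t)$ and $k(Z_{2m})=k(X)(t',t'')$, where $t,t',t''$
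are tuples of indeterminates. Fix a $k(X)$-basis of the generic fibre
of $E$, and describe the generic fibre of $A$ by a matrix in reduced
echelon form. Each entry $g$ satisfies $g(t')=g(t'')$, so it lies in
$k(X)$. Hence $A$ generically coincides with $q_m^*B$ for a saturated
subsheaf $B\subset E$. As $q_m^*(E/B)$ is torsion free,
$A\subset q_m^*B$. Thus $\sigma\le\mu(B)\le\mu(E)$.
\end{proof}

\medskip
\emph{Step 2.} Next we pass to a pencil, where the Hodge index theorem
gives inequality (\ref{hodge}).

Let $Y\subset Z$ be the preimage of a general line in $|aH|$. It is the
blow-up of $X$ along a smooth centre of codimension $2$. On $Y$ the
divisor $H$ is nef, and $h$ is the class of a fibre of $Y\to\PP^1$. So
$H^n=d$, $hH^{n-1}=ad$ and $h^2=0$. For a torsion free sheaf $G$ on $Y$
put
$$\mu(G)=\frac{c_1(G)H^{n-1}}{\rk G},\qquad
\nu(G)=\frac{c_1(G)hH^{n-2}}{a\rk G},\qquad
\delta(G)=\frac{d\,\Delta(G)H^{n-2}}{\rk G}.$$
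Thus $a\nu(G)$ is the slope of $G$ on a general fibre.

Take any filtration of $G$ with torsion free quotients $G_i$ of ranks
$\rho_i$. Set $u_i=\mu(G_i)-\mu(G)$ and $v_i=\nu(G_i)-\nu(G)$, so that
$\sum\rho_iu_i=\sum\rho_iv_i=0$. We claim that
\begin{equation}\label{hodge}
\delta(G)\ge\sum\delta(G_i)+\sum\rho_i(v_i^2-2u_iv_i).
\end{equation}
Indeed, put $\xi_i=c_1(G_i)/\rho_i-c_1(G)/\rk G$. Additivity of the
Chern character gives
$$\delta(G)=\sum\delta(G_i)-\sum\rho_i\,d\,\xi_i^2H^{n-2}.$$
The Hodge index inequality $d\,\eta^2H^{n-2}\le(\eta H^{n-1})^2$
extends from ample to nef $H$ by continuity. For
$\eta=\xi_i-\frac{u_i-v_i}{ad}h$ it reads
$d\,\xi_i^2H^{n-2}-2(u_i-v_i)v_i\le v_i^2$, and (\ref{hodge}) follows.

We will combine (\ref{hodge}) with summation by parts. If
$x_1\ge\dots\ge x_l$, and the sums $S_j=\sum_{i\le j}\rho_iy_i$ are
non-positive with $S_l=0$, then
\begin{equation}\label{abel}
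\sum\rho_ix_iy_i=\sum_{j<l}(x_j-x_{j+1})S_j\le0 .
\end{equation}

\medskip
\emph{Step 3.} Now we derive a Bogomolov inequality valid for both
slopes (compare \cite[Theorems 3.3 and 3.4]{La1}).

\begin{Lemma}\label{bog}
If a torsion free sheaf $G$ of rank $\rho$ on $Y$ is $\mu$-semistable
or $\nu$-semistable, then $\delta(G)\ge-\varepsilon^2(\rho^3-\rho)/12$.
\end{Lemma}

\begin{proof}
Suppose that $G$ is $\mu$-semistable, and take $s$ as in
Theorem~\ref{known}(b). List the Harder--Narasimhan slopes of $F^{s*}G$
as $x_1\ge\dots\ge x_\rho$, each repeated according to the rank of its
quotient, and let $\bar x$ be their mean. Exceptional divisors of
$Y\to X$ have zero intersection with $H^{n-1}$, so slopes and
semistability on $Y$ agree with those of the direct images on $X$.
Lemma~\ref{gap}, applied to the direct image of $G$, therefore gives
$x_i-x_{i+1}\le p^s\varepsilon$. Since $v^2-2uv\ge-u^2$, inequality
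(\ref{hodge}) and Theorem~\ref{known}(c) yield
$$-p^{2s}\delta(G)\le\sum_i(x_i-\bar x)^2
=\frac1\rho\sum_{i<j}(x_i-x_j)^2
\le\frac{p^{2s}\varepsilon^2}{\rho}\sum_{i<j}(j-i)^2
=p^{2s}\varepsilon^2\,\frac{\rho^3-\rho}{12}.$$

If $G$ is $\nu$-semistable, apply (\ref{hodge}) to its
Harder--Narasimhan filtration with respect to $\mu$. The $u_i$
decrease, and $\nu$-semistability gives $\sum_{i\le j}\rho_iv_i\le0$.
So $\sum\rho_iu_iv_i\le0$ by (\ref{abel}), whence
$\delta(G)\ge\sum\delta(G_i)$. We conclude by the first case, as
$\sum(\rho_i^3-\rho_i)\le\rho^3-\rho$.
\end{proof}

\medskip
\emph{Step 4.} Finally we apply these results to the relative
Harder--Narasimhan filtration.

There is a filtration $0=E_0\subset\dots\subset E_l=q^*E$ with torsion
free quotients which induces the Harder--Narasimhan filtration on a
general fibre of $f$ (see \cite[Section 2.3]{HL}). The variety $Y$ is
cut out by general members of a base point free linear system. So
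restriction to $Y$ preserves the exactness of this filtration, the
torsion freeness of its quotients and their Chern classes (see
\cite[1.1.12--1.1.14]{HL}). We use the notation of Step 2 for
$G=(q^*E)_Y$ and $G_i=(E_i/E_{i-1})_Y$. Then $\rho_i=r_i$, each $G_i$
is $\nu$-semistable, and
$$\mu(G)=\nu(G)=\mu(E),\qquad r\delta(G)=d\,\Delta(E)H^{n-2},\qquad
v_i=\mu_i/a-\mu(E).$$

Write $c_1(E_i/E_{i-1})=L_i+b_ih$ with $L_i$ coming from $X$. Then
$$r_i\nu(G_i)=L_iH^{n-1},\qquad r_i\mu(G_i)=L_iH^{n-1}+ad\,b_i .$$
The first equality shows that $r_i\mu_i\in a\ZZ$. Together with
Lemma~\ref{key}, the two equalities give
$$\sum_{i\le j}r_i\big(u_i+(M-1)v_i\big)
=M\big(\deg E_j-\mu(E)\rk E_j\big)\le0 ,$$
with equality for $j=l$. The $v_i$ decrease, so (\ref{abel}) implies
$\sum r_iu_iv_i\le-(M-1)\sum r_iv_i^2$. Inserting this and
Lemma~\ref{bog} into (\ref{hodge}), we get
$$\delta(G)\ge-\frac{\varepsilon^2}{12}\sum(r_i^3-r_i)
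+(2M-1)\sum r_iv_i^2 .$$
It remains to multiply by $r$ and to use
$r\sum r_iv_i^2=\sum_{i<j}r_ir_j(v_i-v_j)^2$.
\end{proof}

\begin{Example}
For rank $2$ bundles on $\PP^2$ and $a=1$ the theorem reads
$3(\mu_1-\mu_2)^2\le\Delta(E)$, a bound on the generic splitting type
that goes back to Ein \cite{Ei}. Equality holds for $F^{s*}T_{\PP^2}$,
which has discriminant $3p^{2s}$ and splits as
$\cO(2p^s)\oplus\cO(p^s)$ on every line.
\end{Example}

\section{Restriction theorem for semistability}

\begin{proof}[Proof of Theorem \ref{main}]
Put $R=\max\{(r^2-1)/4,1\}$ and $C=r^2(r-1)^2L_X^2/4$, and write
$\Delta$ for the integer $\Delta(E)H^{n-2}$. The hypothesis on $a$ says
that
\begin{equation}\label{hyp}
2M>\Big(R+\frac1d\Big)(d\Delta+C).
\end{equation}

Suppose that $l\ge2$ in Theorem~\ref{estimate}. As $r_i\mu_i\in a\ZZ$,
the term $r_1r_2(\mu_1-\mu_2)^2/a^2$ is at least $1$ if $r_1=r_2$, and
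at least $1/(r_1r_2)\ge4/(r^2-1)$ otherwise. So it is at least $1/R$.
Moreover all $r_i\le r-1$, so $\sum(r_i^3-r_i)\le r(r-1)^2$. Since
$\varepsilon\le L_X$, Theorem~\ref{estimate} gives
\begin{equation}\label{final}
2M-1\le R\Big(d\Delta+\frac C3\Big).
\end{equation}
If $\Delta\ge1$, the right hand side of (\ref{hyp}) is therefore at
least $2M-1+\Delta\ge2M$. If $\Delta\le0$, then
$d\Delta+C\ge3(d\Delta+C/3)>0$, so that side is at least
$3(2M-1)\ge2M$. Both cases contradict (\ref{hyp}). Hence $l=1$, that
is, $E_D$ is semistable.
\end{proof}

In characteristic zero, parts (a) and (c) of Theorem~\ref{known} hold
for all semistable sheaves. One omits Lemma~\ref{gap} and takes $s=0$
and $\varepsilon=L_X=0$ throughout. The same proof then gives the
characteristic zero statement \cite[Theorem 0.1]{La2}.

\begin{thebibliography}{GSSW}

\bibitem[Co]{Co} I. Coand\u a, \emph{On the stability of syzygy
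bundles}, Internat. J. Math. 22 (2011), 515--534; arXiv:0909.4435.

\bibitem[Ei]{Ei} L. Ein, \emph{Stable vector bundles on projective
spaces in char $p>0$}, Math. Ann. 254 (1980), 53--72.

\bibitem[Fl]{Fl} H. Flenner, \emph{Restrictions of semistable bundles
on projective varieties}, Comment. Math. Helv. 59 (1984), 635--650.

\bibitem[Gr]{Gr} M. Green, \emph{Koszul cohomology and the geometry of
projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem[GSSW]{GSSW} H. Guo, S. Shivaprasad, D. Spence, Y. Wu,
\emph{Boundedness of semistable sheaves}, arXiv:2112.03834.

\bibitem[He]{He} G. Hein, \emph{Restriction of stable rank two vector
bundles in arbitrary characteristic}, Comm. Algebra 34 (2006);
arXiv:math/9904102.

\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli
spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[Ka]{Ka} N. Katz, \emph{Nilpotent connections and the monodromy
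theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES 39
(1970), 175--232.

\bibitem[La1]{La1} A. Langer, \emph{Semistable sheaves in positive
characteristic}, Ann. of Math. 159 (2004), 251--276; addendum, ibid.
160 (2004), 1211--1213.

\bibitem[La2]{La2} A. Langer, \emph{A note on restriction theorems for
semistable sheaves}, Math. Res. Lett. 17 (2010), 823--832;
arXiv:0905.4606.

\bibitem[La3]{La3} A. Langer, \emph{On boundedness of semistable
sheaves}, Doc. Math. 27 (2022); arXiv:2107.03125.

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, \emph{Homogeneous bundles
in characteristic $p$}, Lecture Notes in Math. 997, Springer, 1983,
315--320.

\bibitem[RR]{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the
instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\end{thebibliography}

\end{document}
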